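\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\V{\bigvee}
\newcommand\st{\mid}
\newcommand\opens{\mathcal O}
\newcommand\groupoid{\mathcal G}
\newcommand\ipi{\mathcal I}
\newcommand\lc{\mathcal L}
\newcommand\lcc{\mathcal L^{\vee}}
\newcommand\spp{\varsigma}
\newcommand\dn{{\downarrow}}
\newcommand\ident{\mathrm{id}}

\begin{document}

\title{\'Etale groupoids from quantales\\ by translation of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short constructive proof of Resende's theorem that localic \'etale groupoids correspond bijectively to inverse quantal frames, and that these form a category equivalent to that of complete and infinitely distributive inverse monoids. The partial units of the quantale act on the generalized points of its locale, and the product $xy$ is defined to be the translate of $y$ by any partial unit that contains $x$. Each groupoid axiom then takes a line or two. No theory of supports, no calculation in tensor products and no representation by inverse semigroups is needed in order to obtain the groupoid. We also show, by an example with three arrows, that a criterion for \'etaleness announced as a consequence of the theorem is false as stated, and we prove a corrected version.
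\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns a theorem of Resende \cite{Re07} that identifies three kinds of structure: localic \'etale groupoids, inverse quantal frames, and abstract complete pseudogroups. The theorem is a basic tool of noncommutative Stone duality (see, e.g., \cite{CG,KL,LL}). Its hardest part is the construction of a groupoid from a quantale that may have no points, and our main purpose is to make that part elementary.

Section \ref{sec:ideas} explains the idea, section \ref{sec:overview} states the results, and section \ref{sec:comments} compares the argument with earlier ones. Definitions are recalled in section \ref{sec:prelim}.

\subsection{Preliminary ideas}\label{sec:ideas}

Consider a discrete groupoid, whose subsets are multiplied and inverted pointwise. Let $s$ be a bisection, that is, a subset such that $ss^*$ and $s^*s$ consist of units. If $x\in s$ and $xy$ is defined then, for every subset $a$,
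\[xy\in a\iff y\in s^*a\;.\]
The right hand side mentions neither $x$ nor the product of arrows, so it can serve as a definition of $xy$. Associativity then comes down to $(st)^*=t^*s^*$, the unit law to $ea=a$, and the inverse law to $s^*s\le e$.

For a locale the same definition works if by a point we mean a map from an arbitrary locale. Such a point need not lie in a bisection, but it does so on each member of an open cover of its domain, and that is enough.

\subsection{Overview}\label{sec:overview}

We write $\ipi(Q)$ for the set of partial units of a quantale $Q$, and $\opens(G)$ for the frame of opens of a groupoid $G$, equipped with the operations induced by those of $G$. The first three theorems contain \cite[Theorems 1.1, 1.2, 1.6 and 4.19]{Re07}.

\begin{theorem}\label{thm:A}
If $G$ is a localic \'etale groupoid then $\opens(G)$ is an inverse quantal frame. To each inverse quantal frame $Q$ there is associated a localic \'etale groupoid $\groupoid(Q)$, and
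\[\opens(\groupoid(Q))=Q\;,\qquad \groupoid(\opens(G))\cong G\;.\]
\end{theorem}

\begin{theorem}\label{thm:B}
The functor $\ipi$ is an equivalence from the category of inverse quantal frames to that of abstract complete pseudogroups. A quasi-inverse is the completion $\lcc$ by compatibly closed ideals.
\end{theorem}

\begin{theorem}\label{thm:C}
Let $Q$ be a unital involutive quantal frame such that $a\le aa^*a$ for all $a$ (for instance, any stable quantal frame). The following are equivalent:
\begin{enumerate}
\item $Q$ is an inverse quantal frame;
\item $Q\cong\opens(G)$ for a localic \'etale groupoid $G$;
\item $Q\cong\opens(G)$ for a localic groupoid $G$ with open unit map and semiopen multiplication;
\item $Q\cong\lcc(\ipi(Q))$.
\end{enumerate}
In this case $Q\otimes_{\dn e}Q$ is the frame of composable pairs of $\groupoid(Q)$. The right adjoint of the multiplication $\mu:Q\otimes_{\dn e}Q\to Q$ is the inverse image of the groupoid multiplication, so it preserves joins. The support of $Q$ is unique, and it is the direct image of the domain map.
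\end{theorem}

Condition 3 covers the condition of \cite[Theorem 4.19]{Re07} that $Q$ be multiplicative and its associated category a groupoid.

It is also asserted in \cite[Theorem 1.3 and Corollary 5.12]{Re07} that every localic groupoid with open unit map and semiopen multiplication is \'etale. Example \ref{exm:counter} refutes this. The correspondence is unaffected, and the criterion can be repaired as follows.

\begin{theorem}\label{thm:D}
For a localic groupoid $G$ with open unit map, the following are equivalent:
\begin{enumerate}
\item $G$ is \'etale;
\item the domain map is open;
\item the multiplication map is open;
\item the multiplication map is semiopen and the product of $\opens(G)$ is associative.
\end{enumerate}
\end{theorem}

All four theorems are proved without choice or excluded middle, so they hold in any topos.

\subsection{General comments}\label{sec:comments}

The proof in \cite{Re07} has five stages. It develops the algebra of supports; it shows that the right adjoint $\mu_*$ preserves joins, by representing $Q$ as $\lcc(\ipi(Q))$; it verifies the category axioms with direct images on relative tensor products; it translates the inverse laws into equations in $Q$; and it reconstructs the groupoid. Resende later shortened the second stage \cite[\S3]{Re12} by means of the formula
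\begin{equation}\label{eq:resende}
\mu_*(a)=\V_{s\in\ipi(Q)}s\otimes s^*a\;.
\end{equation}
This gives the shortest earlier route known to us, and it retains the other four stages. Kudryavtseva and Lawson \cite{KL} carry out a similar plan for \'etale categories, without involutions, and then specialize to groupoids. Protin and Resende \cite{PR} treat open groupoids, with axioms that avoid supports but include the preservation of joins by $\mu_*$. Cockett and Garner \cite{CG} obtain the groupoid of a pseudogroup by gluing, as an instance of an adjunction for restriction categories built on the equivalence between sheaves and local homeomorphisms.

Formula (\ref{eq:resende}) is the closest antecedent of our proof, since our rule for $xy$ is its pointwise form. The difference is that we take the rule as the definition of the multiplication and read all the groupoid axioms off it. The first four stages are thereby replaced by a few identities and one gluing. The properties of supports and of $\mu_*$ become consequences, and the rule also yields the reconstruction.

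Several ingredients are not ours. Reasoning with generalized points is standard (see \cite{Vickers}). Our translations are a form of the Wagner--Preston action; compare the multiplication of filters in \cite{LL} and the localic representation in \cite{Wrigley}. The identities of section \ref{sec:pu} are known for inverse quantal frames \cite{Re07,Re12}. The covering argument in \ref{thm:recover} is a pointwise version of half of \cite[Lemma 4.18]{Re07}, and section \ref{sec:pseudo} is a streamlined account of the completion used in that paper. All of these are proved here as needed. We do not revisit the results of \cite{Re07} on general supported quantales or on topological groupoids.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and list the background that will be used.

\subsection{Locales and their points}

A locale $X$ has a frame of opens $\opens(X)$, and a map $\phi:X\to Y$ is given by a frame homomorphism $\phi^*:\opens(Y)\to\opens(X)$. An open $a$ is identified with the sublocale whose frame is $\dn a$. The map $\phi$ is \emph{semiopen} if $\phi^*$ has a left adjoint $\phi_!$, and \emph{open} if moreover $\phi_!(a\wedge\phi^*(b))=\phi_!(a)\wedge b$. It is a \emph{local homeomorphism} if $X$ is covered by opens that $\phi$ maps isomorphically onto opens of $Y$. We use the following constructive facts \cite{JT}, \cite[C1, C3.1]{Elephant}, the last one only for \ref{thm:D}.
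\begin{itemize}
\item[(F1)] The frame of a pullback $X\times_ZY$ is $\opens(X)\otimes_{\opens(Z)}\opens(Y)$. In particular, its opens are joins of opens $a\otimes b=\pi_1^*(a)\wedge\pi_2^*(b)$.
\item[(F2)] Maps that are defined on the members of an open cover and agree on overlaps glue to a unique map.
\item[(F3)] Local homeomorphisms are open and stable under pullback, and their sections are open. An open map with a left inverse is an isomorphism onto an open sublocale.
\item[(F4)] Open maps and open surjections are stable under pullback.
\end{itemize}

By a \emph{point} of $X$ we mean a map $x:T\to X$ from any locale $T$. Points that occur together have the same domain. We write $\phi(x)$ for $\phi\circ x$, and
\[x[a]=x^*(a)\in\opens(T)\;.\]
We write $x\in a$ if $x[a]=1$, that is, if $x$ factors through $a$. In that case $x[b]=x[a\wedge b]$ for all $b$. We have $a\le b$ if and only if every point of $a$ lies in $b$, as the inclusion of $a$ shows.

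If $x\in\V_k a_k$ then the opens $x[a_k]$ cover $T$, and the restriction of $x$ to $x[a_k]$ lies in $a_k$. Assertions of the form $y\in b$ or $y=z$ can be checked on an open cover of $T$. In proving them we may therefore assume that $x\in a_k$ for some $k$, and we signal this step by the word \emph{locally}. It involves no choice, since the argument is applied to every member of the cover.

For instance, let $\phi$ be a local homeomorphism. Any open $c$ is covered by opens that are mapped isomorphically onto their images, and these images cover $\phi_!(c)$. Hence:
\begin{equation}\label{eq:lift}
\text{if }z\in\phi_!(c)\text{ then, locally, }z=\phi(v)\text{ with }v\in c\;.
\end{equation}

\subsection{Localic groupoids}

A \emph{localic groupoid} $G$ consists of locales $G_1$ and $G_0$ with maps
\[d,r:G_1\to G_0\;,\quad u:G_0\to G_1\;,\quad i:G_1\to G_1\;,\quad m:G_2\to G_1\]
that make the points with any given domain into an ordinary groupoid. Here $G_2$ is the pullback whose points are the \emph{composable} pairs $(x,y)$, those with $r(x)=d(y)$. We write $xy=m(x,y)$ and $x^{-1}=i(x)$. The map $m$ is a pullback of $d$ along $d$, because $(x,y)\mapsto(x,xy)$ has the inverse $(x,z)\mapsto(x,x^{-1}z)$.

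The groupoid is \emph{\'etale} if $d$ is a local homeomorphism. Then, by (F3), $m$ is a local homeomorphism and $u$ is open.

\begin{definition}
Let $G$ be a localic groupoid with $u$ open and $m$ semiopen, and identify $G_0$ with the open $e=u_!(1)$ of $G_1$. We denote by $\opens(G)$ the frame $\opens(G_1)$, equipped with $e$, with $a^*=i^*(a)$, and with the product $ab=m_!(a\otimes b)$, which is not assumed to be associative.
\end{definition}

By adjointness, $ab$ is the least open that contains all the products:
\begin{equation}\label{eq:least}
ab\le c\iff xy\in c\text{ for all composable }x\in a,\ y\in b\;.
\end{equation}

\subsection{Quantales and inverse semigroups}

A \emph{unital involutive quantal frame} is a frame $Q$, with top $1$, that has an associative product preserving joins in each variable, a unit $e$ for the product, and a join preserving involution with $(ab)^*=b^*a^*$. \emph{Homomorphisms} preserve joins, product, unit and involution, but not necessarily meets. A \emph{partial unit} is an element $s$ such that $ss^*\le e$ and $s^*s\le e$. The set $\ipi(Q)$ of partial units contains $e$ and is closed under products, involution, and passing to smaller elements.

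A \emph{support} is a join preserving map $\spp:Q\to Q$ such that $\spp a\le e\wedge aa^*$ and $a\le(\spp a)a$. If $a\mapsto a1\wedge e$ is a support then $Q$ is a \emph{stable quantal frame}. The existence of a support implies
\begin{equation}\tag{G}
a\le aa^*a\quad\text{for all }a\in Q\;.
\end{equation}
An \emph{inverse quantal frame} is a unital involutive quantal frame that has a support and satisfies
\begin{equation}\tag{C}
\V\ipi(Q)=1\;.
\end{equation}
By distributivity, (C) holds if and only if every element is a join of partial units.

For inverse monoids see \cite{Lawson}. They are the regular monoids whose idempotents commute. We write $s^*$ for the inverse of $s$. The \emph{natural order}, in which $t\le s$ if $t=fs$ for some idempotent $f$, is preserved by products and inversion, and the idempotents are the elements below the unit $e$. A subset $X$ is \emph{compatible} if $st^*\le e$ and $s^*t\le e$ for all $s,t\in X$; any subset with an upper bound is compatible. An \emph{abstract complete pseudogroup} is an inverse monoid in which compatible subsets have joins and the product distributes over them. Its \emph{morphisms} are the monoid homomorphisms that preserve these joins.

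\section{Quantal frames}\label{sec:qf}

In this section we construct $\groupoid(Q)$. Throughout, $Q$ is a unital involutive quantal frame satisfying (G) and, after the first lemma, (C). The letters $s,t$ denote partial units, and $f,g$ denote elements of $\dn e$.

\subsection{Partial units}\label{sec:pu}

\begin{lemma}\label{lem:order}
If $t\le s$ then $t=tt^*s=st^*t$. Moreover,
\[s=ss^*s\;,\qquad s1=ss^*1\;,\qquad f^*=f\;,\qquad fg=f\wedge g\;.\]
\end{lemma}

\begin{proof}
We have $t\le tt^*t\le tt^*s\le ts^*s\le t$, and symmetrically $t=st^*t$. Taking $t=s$ gives $s=ss^*s$, whence $s1\le ss^*1\le s1$. Taking $t=f$ and $s=e$ gives $f=ff^*$, so $f^*=f=ff$. Finally, $f\wedge g=(f\wedge g)(f\wedge g)\le fg\le f\wedge g$.
\end{proof}

\begin{lemma}\label{lem:meets}
For all $a,b\in Q$ we have
\[fa=f1\wedge a\;,\qquad af=1f\wedge a\;,\qquad s(a\wedge b)=sa\wedge sb\;.\]
\end{lemma}

\begin{proof}
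Clearly $fa\le f1\wedge a$. By (C), $f1\wedge a$ is the join of the elements $t=fs\wedge a$, and $t\le tt^*t\le fss^*fa\le fa$. This proves the first identity, and the second follows by involution. Now let $c=sa\wedge sb$. Since $c\le s1=ss^*1$, the first identity gives $c=ss^*c$. As $s^*c\le a\wedge b$, we get $c\le s(a\wedge b)$. The reverse inequality is clear.
\end{proof}

Define locales $G_1$ and $G_0$ by $\opens(G_1)=Q$ and $\opens(G_0)=\dn e$, and define maps by
\[d^*(f)=f1\;,\qquad r^*(f)=1f\;,\qquad u^*(a)=a\wedge e\;,\qquad i^*(a)=a^*\;.\]
These are frame homomorphisms; for $d^*$ and $r^*$ note that $f1\wedge g1=fg1=(f\wedge g)1$. We have $i\circ i=\ident$ and $r=d\circ i$. Also $d\circ u=r\circ u=\ident$, because $f1\wedge e=f=1f\wedge e$. The map $u$ is the inclusion of the open $e$.

\begin{lemma}\label{lem:etale}
The map $d$ takes each $s$ isomorphically onto the open $ss^*$ of $G_0$, so it is a local homeomorphism. Its direct image is the unique support of $Q$, and $d_!(a)=a1\wedge e$.
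\end{lemma}

\begin{proof}
The restriction of $d$ to $s$ has inverse image $f\mapsto f1\wedge s=fs$. This sends $ss^*$ to $s$, and by \ref{lem:order} it is a bijection $\dn(ss^*)\to\dn s$ with inverse $t\mapsto tt^*$. With (C) this proves the first assertion and gives $d_!(a)=\V_{s\le a}ss^*$.

Hence $d_!(a)\le e\wedge aa^*$ and $a=\V_{s\le a}ss^*s\le d_!(a)a$, so $d_!$ is a support. Any support satisfies $\spp s\le ss^*\le(\spp s)ss^*\le\spp s$, and so equals $d_!$. Finally, $d_!(a)\le a1\wedge e\le d_!(a)1\wedge e=d_!(a)$.
\end{proof}

In particular, the inverse quantal frames are exactly the unital involutive quantal frames that satisfy (G) and (C).

\subsection{Translations}

\begin{definition}
Let $y$ be a point of $G_1$ with $y\in s^*1$. Its \emph{translate} $s\cdot y$ is the point given by
\[(s\cdot y)[a]=y[s^*a]\;.\]
\end{definition}

This formula preserves joins, it preserves binary meets by \ref{lem:meets}, and it preserves $1$ by hypothesis. So it does define a point. Translation evidently commutes with precomposition by maps $T'\to T$.

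A pair $(x,y)$ is composable if and only if $x[1f]=y[f1]$ for all $f$. If in addition $x\in s$, then $x\in 1s^*s$, and thus $y\in s^*s1=s^*1$. Hence $s\cdot y$ is defined.

\begin{lemma}\label{lem:m}
There is a unique map $m:G_2\to G_1$ such that, for all composable pairs $(x,y)$,
\begin{equation}\label{eq:rule}
x\in s\quad\Longrightarrow\quad xy=s\cdot y\;.
\end{equation}
\end{lemma}

\begin{proof}
If $t\le s$ then $t^*a=t^*ts^*a=t^*1\wedge s^*a$, by \ref{lem:order} and \ref{lem:meets}. So $t\cdot y=s\cdot y$ whenever $y\in t^*1$.

The opens $\pi_1^*(s)$ cover $G_2$, and on $\pi_1^*(s)$ we have the map $s\cdot\pi_2$. On the overlap $\pi_1^*(s\wedge s')$ both $s\cdot\pi_2$ and $s'\cdot\pi_2$ equal $(s\wedge s')\cdot\pi_2$. These maps therefore glue to a unique map $m$. It satisfies (\ref{eq:rule}) because a composable pair with $x\in s$ factors through $\pi_1^*(s)$.
\end{proof}

\subsection{Groupoids from quantales}

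\begin{theorem}\label{thm:groupoid}
The maps $d,r,u,i,m$ define a localic \'etale groupoid $\groupoid(Q)$, and $\opens(\groupoid(Q))=Q$.
\end{theorem}

\begin{proof}
Let $(x,y)$ be composable. First we note that
\begin{equation}\label{eq:contain}
x\in a\text{ and }y\in b\quad\Longrightarrow\quad xy\in ab\;.
\end{equation}
Indeed, locally $x\in s\le a$, and then $(xy)[sb]=y[s^*sb]=y[s^*1\wedge b]=1$. In checking the groupoid axioms we assume, locally, that $x\in s$ and $y\in t$.

\emph{Range.} We have $r(xy)=r(y)$ because
\[(xy)[1f]=y[s^*1f]=y[s^*1\wedge 1f]=y[1f]\;.\]

\emph{Domain.} Put $g=s^*fs=(fs)^*(fs)\le e$. By \ref{lem:order}, $s^*f1=g1$ and $sg=fs$, and the latter says that $1g\wedge s=f1\wedge s$. So $d(xy)=d(x)$, because
\[(xy)[f1]=y[g1]=x[1g]=x[1g\wedge s]=x[f1\wedge s]=x[f1]\;.\]

\emph{Associativity.} Let $(y,z)$ be composable. By (\ref{eq:contain}), $xy\in st$, and thus
\[((xy)z)[a]=z[t^*s^*a]=(yz)[s^*a]=(x(yz))[a]\;.\]

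\emph{Units and inverses.} If $x\in e$ then $xy=e\cdot y=y$, which is the left unit law. For general $x$ we have $x^{-1}\in s^*$, so $x^{-1}x\in s^*s\le e$. Thus $x^{-1}x$ factors through $u$, and comparing ranges gives $x^{-1}x=u(r(x))$. Replacing $x$ by $x^{-1}$ gives $xx^{-1}=u(d(x))$. The right unit law follows from $x(x^{-1}x)=(xx^{-1})x=x$.

We have obtained a groupoid, which is \'etale by \ref{lem:etale}. Its opens have the same unit and involution as $Q$, and it remains to compare the products. By (\ref{eq:least}) and (\ref{eq:contain}), it suffices to show that every point $z\in ab$ is locally of the form $xy$ with $x\in a$ and $y\in b$. Locally $z\in sb$ with $s\le a$. Then $z\in s1=d^*(ss^*)$, so by \ref{lem:etale} there is $x\in s$ with $d(x)=d(z)$. The point $y=x^{-1}z$ lies in $s^*sb\le b$ by (\ref{eq:contain}), and $z=xy$.
\end{proof}

\section{Groupoid quantales}\label{sec:gq}

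Now we start from a groupoid. Of the quantale laws only associativity needs more than (\ref{eq:least}), so we treat it separately.

\subsection{Recovering the groupoid}

\begin{theorem}\label{thm:recover}
Let $G$ be a localic groupoid with $u$ open and $m$ semiopen, and suppose that the product of $\opens(G)$ is associative. Then $\opens(G)$ is an inverse quantal frame and $G\cong\groupoid(\opens(G))$. In particular, $G$ is \'etale.
\end{theorem}

\begin{proof}
The product preserves joins in each variable because $m_!$ and $\otimes$ do. By (\ref{eq:least}), the unit laws of $G$ give $ea=a=ae$, the law $(xy)^{-1}=y^{-1}x^{-1}$ gives $(ab)^*=b^*a^*$, and the law $x=xx^{-1}x$ gives (G).

To prove (C), let $x$ be any point of $G_1$. Both $(x,x^{-1})$ and $(x^{-1},x)$ lie in $m^*(e)$, which by (F1) is a join of opens $a\otimes b$ with $ab\le e$. So, locally,
\[(x,x^{-1})\in a\otimes b\quad\text{and}\quad(x^{-1},x)\in a'\otimes b'\;,\quad\text{with }ab\le e\text{ and }a'b'\le e\;.\]
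Then $x$ lies in $s=a\wedge b^*\wedge a'^*\wedge b'$. This is a partial unit, since $ss^*\le ab$ and $s^*s\le a'b'$. Hence (C) holds, and $\opens(G)$ is an inverse quantal frame.

With $G_0$ identified with $e$, the groupoids $G$ and $\groupoid(\opens(G))$ have the same $G_1$, $G_0$, $u$ and $i$. For $f\le e$, the products $xy$ with $x\in f$ are exactly the points $y$ with $d(y)\in f$. So $f1=d^*(f)$ by (\ref{eq:least}), and the two groupoids have the same $d$, $r$ and $G_2$.

Finally, let $(x,y)$ be composable, with $x$ in a partial unit $s$. In $G$, if $xy\in a$ then $y=x^{-1}(xy)\in s^*a$, and if $y\in s^*a$ then $xy\in ss^*a\le a$. Applying these two implications to the restrictions of $(x,y)$ to the opens $(xy)[a]$ and $y[s^*a]$, respectively, we get $(xy)[a]=y[s^*a]$. Thus the multiplication of $G$ satisfies (\ref{eq:rule}), and by \ref{lem:m} it is that of $\groupoid(\opens(G))$.
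\end{proof}

\subsection{Localic \'etale groupoids}

\begin{lemma}\label{lem:assoc}
If $G$ is \'etale then the product of $\opens(G)$ is associative.
\end{lemma}

\begin{proof}
The open $(ab)c$ contains $xyz$ for all composable $x\in a$, $y\in b$, $z\in c$. Let $w$ be another open with this property, and let $v\in ab$ and $z\in c$ be composable. By (\ref{eq:lift}) applied to $m$, locally $v=xy$ with $x\in a$ and $y\in b$. Hence $vz\in w$, and $(ab)c\le w$ by (\ref{eq:least}). So $(ab)c$ is the least open containing all the triple products, and by symmetry so is $a(bc)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Combine \ref{thm:groupoid}, \ref{thm:recover} and \ref{lem:assoc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The implication $1\Rightarrow2$ is (F3), $2\Rightarrow3$ is (F4), and $4\Rightarrow1$ is \ref{thm:recover}. For $3\Rightarrow4$ we repeat the proof of \ref{lem:assoc} with one change. The map $m$ restricts to an open surjection $a\otimes b\to ab$. Pulling it back along $v:T\to ab$ gives, by (F4), a surjection $p:T'\to T$ such that $v\circ p=xy$ with $x\in a$ and $y\in b$. Then $(vz)\circ p\in w$, and $vz\in w$ because $p^*$ is injective.
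\end{proof}

\subsection{A separating example}

Associativity cannot be dropped from condition 4 of \ref{thm:D}. In the following example we work classically.

\begin{example}\label{exm:counter}
Let $G_0=\{p,q\}$ be the Sierpi\'nski space with open point $q$, and let $G_1$ be the topological sum of $G_0$ and a point $\gamma$. Put
\[d(\gamma)=r(\gamma)=p\;,\qquad\gamma^{-1}=\gamma\;,\qquad\gamma\gamma=p\;.\]
The space $G_2$ is the sum of a copy of $G_0$ and the isolated points $(p,\gamma)$, $(\gamma,p)$ and $(\gamma,\gamma)$, so all the structure maps are continuous. Finite $T_0$ spaces are sober and finite frames are spatial, so pullbacks of such spaces are also pullbacks of locales. Thus $G$ is a localic groupoid.

The map $u$ is open. The map $m$ is semiopen, because a homomorphism of finite frames preserves all meets. Now let $a=\{\gamma\}$ and $f=\{q\}$. The only open of $G_0$ that contains $p$ is $G_0$, so
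\[d_!(a\wedge d^*(f))=0\neq f=d_!(a)\wedge f\;.\]
Hence $d$ is not open and $G$ is not \'etale. Associativity fails accordingly: $aa=e$ and $fa=0$, so $f(aa)=f\neq0=(fa)a$.
\end{example}

The step of \cite{Re07} that fails here is the proof of associativity in its Theorem 5.2. That proof forms $m_!\otimes\ident$ on a tensor product over $\opens(G_0)$, which requires $m_!$ to be a module homomorphism. This holds when $m$ is open, but need not hold when $m$ is only semiopen.

\section{Inverse semigroups}\label{sec:pseudo}

In this section we prove \ref{thm:B}, which plays no part in the previous two sections, and then deduce \ref{thm:C}.

\subsection{Enveloping quantales}

\begin{lemma}\label{lem:ipi}
Let $Q$ be a unital involutive quantal frame satisfying \textup{(G)}. Then $\ipi(Q)$ is an abstract complete pseudogroup, whose inverses, order and compatible joins are those of $Q$.
\end{lemma}

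\begin{proof}
By \ref{lem:order}, the monoid $\ipi(Q)$ is regular and the elements of $\dn e$ are commuting idempotents. There are no other idempotents: if $s$ is one then so is $s^*$, and $s=(ss^*)(s^*s)\le e$. So $\ipi(Q)$ is an inverse monoid, and by \ref{lem:order} its natural order is that of $Q$. A subset $X$ is compatible if and only if its join in $Q$ is a partial unit. Distributivity is inherited from $Q$.
\end{proof}

\begin{definition}
For an abstract complete pseudogroup $P$, let $\lcc(P)$ be the set of \emph{compatibly closed ideals}, that is, of downwards closed subsets of $P$ that contain the joins of their compatible subsets.
\end{definition}

\begin{lemma}\label{lem:envelope}
$\lcc(P)$ is an inverse quantal frame, and $s\mapsto\dn s$ is an isomorphism $P\to\ipi(\lcc(P))$.
\end{lemma}

\begin{proof}
The downwards closed subsets of $P$ form a unital involutive quantal frame $\lc(P)$ under pointwise product and inversion, with unit $\dn e$. For $U\in\lc(P)$ let $j(U)$ be the set of joins of compatible subsets of $U$, that is,
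\[j(U)=\bigl\{s\in P\bigm|s=\textstyle\V(U\cap\dn s)\bigr\}\;.\]
This is downwards closed because $f\V X=\V fX$ for idempotents $f$. Since a join of joins is a join, $j$ is a closure operator, and its fixed points form $\lcc(P)$.

We have $j(U)^*=j(U^*)$ and, by distributivity, $j(U)j(V)\subseteq j(UV)$. Also $j(U)\cap j(V)\subseteq j(U\cap V)$. Indeed, if $s=\V X=\V Y$ with $X\subseteq U$ and $Y\subseteq V$, then
\[s=ss^*s=\V\{xs^*y\st x\in X,\ y\in Y\}\;,\]
and $xs^*y$ is below both $x$ and $y$ because $s^*y\le e$ and $xs^*\le e$. Thus $j$ is a nucleus for both meet and product. Its fixed points therefore form a unital involutive quantal frame (see \cite{Rosenthal}), with product $j(UV)$ and unit $\dn e$.

Condition (G) follows from $s=ss^*s$. An element $U\in\lcc(P)$ is a partial unit if and only if it is a compatible set, and hence if and only if it is principal, $U=\dn\V U$. This gives (C). Since $(\dn s)(\dn t)=\dn(st)$, the map $s\mapsto\dn s$ is an isomorphism of monoids onto $\ipi(\lcc(P))$, and so it also preserves the natural order and its joins.
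\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \ref{lem:ipi}, a homomorphism $Q\to R$ of inverse quantal frames restricts to a morphism $\ipi(Q)\to\ipi(R)$. Conversely, given a morphism $h:\ipi(Q)\to\ipi(R)$, extend it by
\[\bar h(a)=\V\{h(s)\st s\in\ipi(Q),\ s\le a\}\;.\]
If $s\le\V_k a_k$ then $s=\V_k(s\wedge a_k)$ is a compatible join of partial units, and so $h(s)\le\V_k\bar h(a_k)$. Hence $\bar h$ preserves joins. The partial units are join-dense and $h$ preserves products, inverses and the unit. Therefore $\bar h$ is a homomorphism, and it is the only one extending $h$.

Thus $\ipi$ is full and faithful, and by \ref{lem:envelope} it is an equivalence with quasi-inverse $\lcc$. In particular, $Q\cong\lcc(\ipi(Q))$ for every inverse quantal frame $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The implication $1\Rightarrow2$ is \ref{thm:groupoid}, and $2\Rightarrow3$ follows from (F3). For $3\Rightarrow1$ apply \ref{thm:recover}, the product being associative because $Q$ is a quantale. The implication $1\Rightarrow4$ is part of \ref{thm:B}, and $4\Rightarrow1$ follows from \ref{lem:ipi} and \ref{lem:envelope}.

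Suppose that these conditions hold. The assertion about supports is \ref{lem:etale}. By \ref{lem:meets} we have $a\wedge r^*(f)=af$ and $d^*(f)\wedge b=fb$, so (F1) identifies $\opens(G_2)$ with $Q\otimes_{\dn e}Q$. By \ref{thm:groupoid}, $m_!(a\otimes b)=ab$. Hence $m_!=\mu$, and the right adjoint of $\mu$ is the frame homomorphism $m^*$.
\end{proof}

\end{document}
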